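\documentclass[11pt]{article}
\usepackage{natbib,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\EF}{EF}
\DeclareMathOperator{\EFO}{EFO}
\DeclareMathOperator{\IC}{IC}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\ys}{\mathbf{y}}
\newcommand{\ivv}{\bar{\Phi}}
\newcommand{\IR}{\bar{R}}
\newcommand{\feas}{\mathcal{X}}
\newcommand{\bal}{\mathcal{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}

\title{Random Sampling and the Envy-free Benchmark: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{DHY} proved that a random sampling auction is a
189-approximation to the envy-free benchmark in every downward-closed
permutation environment.  We give a short, self-contained proof for the
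same auction, benchmark, and environments, and the factor improves to
108.

The auction computes an allocation for all agents and then rejects
those in the sample.  Our proof evaluates the allocation on these
rejected agents, because on them its virtual surplus is exactly its
envy-free revenue.  The theorem then follows from one chain of
inequalities between sums of non-increasing sequences.
\end{abstract}

\section{Introduction}

A seller who knows the distribution of the agents' values should
maximize ironed virtual surplus \citep{Mye}.  A seller who does not know
it can set aside a random sample of the agents, compute virtual values
from their bids, and use these to sell to the remaining agents, the
market.  \citet[Theorem~7.1]{DHY} showed that this plan needs no
distributional assumption.  In any downward-closed permutation
environment and on any valuation profile, their auction RSEM$'$ earns a
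$1/189$ fraction of the envy-free benchmark.

The difficulty is that the virtual values describe the sample, so the
virtual surplus of the whole population is not its revenue.  The
original proof tracks this discrepancy.  It builds an effective revenue
curve, a perceived revenue curve, and an auxiliary valuation profile,
and it relates them to the optimum for the sample through a geometric
dominance argument (Lemmas~7.5--7.9 there).  It then passes from the
sample to the benchmark by the characterization and the subadditivity
of optimal envy-free revenue (Theorem~3.4 and Lemma~7.10).

We use none of these steps.  Take the allocation that the auction
computes for the whole population, attach envy-free prices to it, and
add up the prices \emph{of the sample agents only}.  This sum equals the
virtual surplus of those agents, however the market agents are
interleaved with them.  Prices and virtual surplus both decrease with an
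agent's rank, so a balanced partition gives each side at least a quarter
of each.  We can therefore move from the market to the sample, exchange
revenue for virtual surplus at no loss, and move on to the whole
population, where the allocation is optimal by definition.  The argument
involves one revenue curve, the one in the definition of the auction,
and two allocations, the auction's and the benchmark's.  It gives a
factor of 108.

\paragraph{Related Work.}
Random sampling auctions originate with \citet{GHW} for digital goods.
\citet{HY} introduced the envy-free benchmark and obtained a factor of
2560 for random sampling in downward-closed permutation environments.
The analysis of \citet{DHY} is the closest to ours and the simplest
earlier one that we know; we cite its arXiv version.  Their sharper
bound for multi-unit environments concerns a different variant of the
auction and is not treated here.

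We keep, and reprove, several ingredients of that analysis: the formula
for envy-free prices, the two-sided balance condition with its
consequence for monotone sums, and the factor-two comparison of
incentive-compatible and envy-free payments.  The argument for the last
of these (Lemma~\ref{l:pay}) is theirs.  Balance and its analysis as a
ruin problem are due to \citet{FFHK}, and ironing is due to \citet{Mye}
and \citet{BR}.  Restricting a fixed optimal outcome to the sample and
taking expectations is an idea used by \citet{HHb}.  Our contribution
is the use of the identity on the sample (Lemma~\ref{l:iron}) and the
resulting chain of inequalities.

Better factors are known for other mechanisms, which are built on profit
extraction: 30.4 \citep{HHa}, 11 \citep{HHb}, 7.5 \citep{DHH}, and 6.51
\citep{CGL}.  Those analyses do not bound the revenue of RSEM$'$.

\paragraph{Overview.}
Section~\ref{s:model} defines the environment and the benchmark.
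Section~\ref{s:rsem} defines the auction, derives the theorem, and then
proves the lemmas used.  The only result of auction theory that we quote
is Myerson's payment identity.

\section{Permutation Environments and Envy-free Pricing}
\label{s:model}

The agents $N=\{1,\dots,n\}$, $n\ge2$, have values
$v_1\ge\dots\ge v_n\ge0$ for a service.

\begin{definition}[environment]
A \emph{downward-closed permutation environment} is a random nonempty
family $\feas\subseteq2^N$ that is closed under taking subsets and whose
distribution is invariant under permutations of $N$.  An allocation
$\ys\in[0,1]^n$ is \emph{feasible} if some randomized choice of a set in
$\feas$ contains each agent $i$ with probability $y_i$, the randomness
of $\feas$ included.
\end{definition}

The feasible allocations form a polytope that is closed under permuting
coordinates and under setting coordinates to zero.

\begin{definition}[benchmark]
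$\EFO(\vals)$ is the maximum of $\sum_iq_i$ over feasible allocations
$\ys$ and payments $\mathbf q\ge0$ such that
$v_iy_i-q_i\ge\max\{0,\,v_iy_j-q_j\}$ for all $i,j$.  The
\emph{envy-free benchmark} is $\EFO^{(2)}(\vals)=\EFO(\vals^{(2)})$,
where $\vals^{(2)}=(v_2,v_2,v_3,\dots,v_n)$.
\end{definition}

We extend each vector $\mathbf c\in\mathbb R^n$ by $c_{n+1}=0$ and write
$\Delta c_j=c_j-c_{j+1}$, so that $c_i=\sum_{j=i}^n\Delta c_j$.  Call
$\mathbf c$ \emph{sorted} if $c_1=c_2\ge c_3\ge\dots\ge c_n\ge0$; note
the equality of the first two entries.  For a sorted allocation $\ys$,
define the \emph{envy-free price} of agent $i$ and its total over a set
$T\subseteq N$ by
\begin{equation}\label{e:ef}
\EF^{\ys}_i=\sum_{j=i}^n v_j\,\Delta y_j,
\qquad
\EF^{\ys}_T=\sum_{i\in T}\EF^{\ys}_i
=\sum_{j=1}^n|T\cap\{1,\dots,j\}|\;v_j\,\Delta y_j .
\end{equation}
The vector of these prices is again sorted.

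\begin{lemma}\label{l:bench}
Some sorted feasible allocation $\ys$ has
$\EF^{\ys}_N\ge\EFO^{(2)}(\vals)$.
\end{lemma}

\begin{proof}
Take $(\ys,\mathbf q)$ optimal for $\vals^{(2)}$.  Averaging over the
permutations that fix $\vals^{(2)}$ preserves the constraints and the
revenue, so we may assume that equal values receive equal allocations.
For two agents with unequal values, the sum of their no-envy constraints
shows that the higher value has the weakly higher allocation.  Thus
$\ys$ is sorted.  Agent $j$ does not envy $j+1$, and agent $n$ has
nonnegative utility, so
$\Delta q_j\le v^{(2)}_j\Delta y_j=v_j\Delta y_j$ for all $j$.  Summing
over $j\ge i$ gives $q_i\le\EF^{\ys}_i$.
\end{proof}

\section{The Random Sampling Auction}
\label{s:rsem}

\begin{definition}[RSEM$'$; \citealp{DHY}]
The auction proceeds as follows.
\begin{enumerate}\setlength{\itemsep}{0in}
\item Split $N$ into two groups by independent fair coins.  The group of
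  the highest bidder is the \emph{market} $M$, and the other group is
  the \emph{sample} $S$.
\item List the sample's bids, padded with zeros, as
  $u_1\ge\dots\ge u_{n+1}=0$.  Let $R(0)=0$ and $R(k)=ku_k$, and let
  $\IR$ be the least concave majorant of $R$ on $\{0,\dots,n+1\}$, with
  slopes $\sigma_k=\IR(k)-\IR(k-1)$.  The \emph{ironed virtual value} of
  a bid $z$ is $\ivv(z)=\sigma_k$ for the least $k$ with $u_k\le z$.
\item Choose $W\in\feas$ to maximize $\sum_{i\in W}\ivv(v_i)$, and serve
  $W\cap M$.
\end{enumerate}
\end{definition}

Equal bids are ordered by a fixed priority, which our indexing follows.
Ties in the last step are broken at random: we rank the subsets of $N$
uniformly at random and take the first maximizer.  (Any other
independent, permutation-invariant random ranking would do.)  Payments
come from the theorem of \citet{Mye}: if each agent's service
probability $\alpha(z)$ is non-decreasing in her bid $z$, then charging
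\begin{equation}\label{e:mye}
\int_0^{v}\bigl(\alpha(v)-\alpha(z)\bigr)\,dz
\end{equation}
for a bid of $v$ is incentive compatible and individually rational.
Given the coins of the first step, let $\IC(\vals)$ be the total
payment, in expectation over $\feas$ and the ranking.

\begin{theorem}\label{t:main}
In every downward-closed permutation environment RSEM$'$ is incentive
compatible, and $\E[\IC(\vals)]\ge\frac1{108}\EFO^{(2)}(\vals)$ for
every valuation profile $\vals$.
\end{theorem}

Given the partition, write
\[
s_j=|S\cap\{1,\dots,j\}|,\qquad
w_i=\max\{\ivv(v_i),0\},\qquad
x_i=\Prob[i\in W].
\]
In particular, $x_i$ may be positive for a sample agent, although she is
never served.  The partition is \emph{balanced}, an event denoted by
$\bal$, if $j/4\le s_j\le3j/4$ for $2\le j\le n$.  Since $1\in M$,
balance implies $2\in S$.

\begin{proof}
Incentive compatibility is part of Lemma~\ref{l:pay}.  Assume $v_2>0$,
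as otherwise the benchmark is zero.  Fix $\ys$ from Lemma~\ref{l:bench};
it does not depend on the partition.

Consider a balanced partition.  By Lemma~\ref{l:alloc}, $\xs$ and
$\mathbf w$ are sorted, and hence so are the vectors $(\EF^{\xs}_i)_i$,
$(w_ix_i)_i$, and $(w_iy_i)_i$.  By Lemma~\ref{l:bal}(a), the sample
holds between one quarter and three quarters of the total of each.
Therefore
\begin{align*}
2\IC(\vals)
&\ge\EF^{\xs}_M
  &&\text{(Lemma~\ref{l:pay})}\\
&\ge\tfrac13\EF^{\xs}_S
  &&\text{(balance)}\\
&=\tfrac13\sum\nolimits_{i\in S}w_ix_i
  &&\text{(Lemma~\ref{l:iron})}\\
&\ge\tfrac1{12}\sum\nolimits_{i\in N}w_ix_i
  &&\text{(balance)}\\
&\ge\tfrac1{12}\sum\nolimits_{i\in N}w_iy_i
  &&\text{(optimality of $\xs$, Lemma~\ref{l:alloc})}\\
&\ge\tfrac19\sum\nolimits_{i\in S}w_iy_i
  &&\text{(balance)}\\
&\ge\tfrac19\EF^{\ys}_S
  &&\text{(Lemma~\ref{l:iron}).}
\end{align*}
Lemma~\ref{l:bal}(b) gives $\Prob[\bal]\ge\frac13$ and
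$\E[s_j\mid\bal]=j/2$ for $j\ge2$.  As $\Delta y_1=0$,
equation~\eqref{e:ef} yields
$\E[\EF^{\ys}_S\mid\bal]=\frac12\EF^{\ys}_N$.  Payments are nonnegative
on every partition, so
\[
\E[\IC(\vals)]\ge\tfrac13\cdot\tfrac1{18}\cdot\tfrac12\EF^{\ys}_N
\ge\tfrac1{108}\EFO^{(2)}(\vals).\qedhere
\]
\end{proof}

\subsection{Balanced partitions}

\begin{lemma}\label{l:bal}
\textup{(a)} If the partition is balanced and $\mathbf c$ is sorted, then
\[
\tfrac14\sum\nolimits_{i\in N}c_i\le\sum\nolimits_{i\in S}c_i
\le\tfrac34\sum\nolimits_{i\in N}c_i .
\]
\textup{(b)} $\Prob[\bal]\ge\frac13$, and $\E[s_j\mid\bal]=j/2$ for
$j\ge2$.
\end{lemma}

\begin{proof}
(a) Compare $\sum_{i\in S}c_i=\sum_{j\ge2}s_j\Delta c_j$ with
$\sum_{i\in N}c_i=\sum_{j\ge2}j\,\Delta c_j$ term by term.

(b) Condition on $2\in S$, which has probability $\frac12$.  Agents
$3,\dots,n$ still choose sides independently and uniformly.  The process
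$Z_j=6^{(j-4s_j-1)/3}$ starts at $Z_2=\frac16$.  Each step multiplies it
by $\frac16$ or by $6^{1/3}<\frac{11}6$ with equal probability, so it is
a positive supermartingale.  If $s_j<j/4$ then $Z_j\ge1$.  Stopping at
the first such $j$ and applying Markov's inequality shows that one
exists with probability at most $\frac16$.

Switching the sides of agents $3,\dots,n$ preserves the distribution and
replaces $s_j$ by $j-s_j$ for all $j\ge2$.  Hence the upper bounds on
the $s_j$ also fail with probability at most $\frac16$, and
$\Prob[\bal]\ge\frac12(1-\frac26)=\frac13$.  The switch preserves
$\bal$, which gives the conditional expectation.
\end{proof}

\subsection{Virtual surplus versus revenue on the sample}

In this subsection $v_2>0$ and the partition is balanced, so
$u_1=v_2>0$.

Call $k\in\{1,\dots,n\}$ a \emph{corner} if $\sigma_k>\sigma_{k+1}$.  At
a corner $\IR(k)=R(k)$, by minimality of $\IR$.  At a corner also
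$u_k>u_{k+1}$, since equality would give
$2R(k)\le R(k-1)+R(k+1)\le\IR(k-1)+\IR(k+1)<2\IR(k)$.  Equal bids
therefore have equal slopes, and the non-decreasing step function $\ivv$
satisfies
\begin{equation}\label{e:slope}
\ivv(u_k)=\sigma_k\qquad\text{for }1\le k\le n+1.
\end{equation}
In particular $\ivv(0)=\sigma_{n+1}<0$, because $\IR(1)>0=\IR(n+1)$.

\begin{lemma}\label{l:alloc}
The vectors $\mathbf w$ and $\xs$ are sorted, and $\Delta x_j>0$ only if
$\ivv(v_j)>\ivv(v_{j+1})$.  Moreover $w_ix_i=\ivv(v_i)x_i$ for all $i$,
and $\xs$ maximizes $\sum_iw_ix_i$ among feasible allocations.
\end{lemma}

\begin{proof}
By definition $\xs$ maximizes $\sum_i\ivv(v_i)x_i$.  Coordinates can be
set to zero, so $x_i=0$ whenever $\ivv(v_i)<0$, and the last two claims
follow.  By symmetry, agents with equal virtual values have equal
allocations.  This gives the claim about $\Delta x_j$ for $j<n$; for
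$j=n$ it holds because $\ivv(0)<0$.  A higher virtual value has a weakly
higher allocation, since otherwise swapping the two coordinates would
improve $\xs$.  Finally $\ivv(v_1)=\ivv(v_2)=\sigma_1$, so both vectors
are sorted.
\end{proof}

The next lemma is the step at which revenue and virtual surplus are
exchanged.  Its prices are those of the full profile $\vals$; only the
summation is restricted to $S$.

\begin{lemma}\label{l:iron}
Every sorted allocation $\ys$ satisfies
$\EF^{\ys}_S\le\sum_{i\in S}w_iy_i$, and equality holds for $\ys=\xs$.
\end{lemma}

\begin{proof}
By \eqref{e:slope}, the virtual values of the sample agents among
$1,\dots,j$ sum to $\IR(s_j)$.  Substituting
$y_i=\sum_{j\ge i}\Delta y_j$ and using \eqref{e:ef},
\[
\sum_{i\in S}\ivv(v_i)\,y_i-\EF^{\ys}_S
=\sum_{j=2}^n\bigl(\IR(s_j)-s_jv_j\bigr)\,\Delta y_j .
\]
Fix $j\ge2$ and let $k=s_j\ge1$, so that
$u_k\ge v_j\ge v_{j+1}\ge u_{k+1}$.  Then $\IR(k)\ge ku_k\ge kv_j$, so
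the $j$th term is nonnegative.  Since $w_i\ge\ivv(v_i)$, the inequality
follows.

For $\ys=\xs$ it remains to show that every term vanishes.  If
$\Delta x_j>0$, then
$\sigma_k\ge\ivv(v_j)>\ivv(v_{j+1})\ge\sigma_{k+1}$.  Thus $k$ is a
corner.  Also $v_j=u_k$, because $\ivv$ equals $\sigma_{k+1}$ on
$[u_{k+1},u_k)$.  Hence $\IR(k)=ku_k=kv_j$.
\end{proof}

\subsection{Incentive-compatible payments versus envy-free prices}

\begin{lemma}\label{l:pay}
RSEM$'$ is incentive compatible.  If $v_2>0$ and the partition is
balanced, each agent $i\in M$ pays at least $\frac12\EF^{\xs}_i$.
\end{lemma}

\begin{proof}
Fix the coins, an agent $i$, and the other bids.  Compute $\ivv$ from
the group that does not contain $i$, and let $\xi(z)$ be the probability
that $i\in W$ under this $\ivv$ when she bids $z$.  Her actual service
probability $\alpha(z)$ is $\xi(z)$ if $z$ is high enough for her group
to be the market, and zero otherwise.

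For a fixed $\feas$ and ranking, $W$ is either the best set that omits
$i$ or the best set that contains $i$.  Neither set depends on $z$, and
as $z$ rises $W$ can only switch from the first to the second.  A switch
gains $i$, so
\begin{equation}\label{e:pair}
|W\cap\{i\}|\ \text{ and }\ |W\cap\{i,\ell\}|\ \text{ are non-decreasing
in $z$, for every agent $\ell$.}
\end{equation}
Thus $\xi$ and $\alpha$ are non-decreasing, which gives incentive
compatibility.

Now let $i\in M$ as in the statement, so that
$\alpha(v_i)=\xi(v_i)=x_i$.  Let $i\le j\le n$ and
$z\in[v_{j+1},v_j)$.  No $u_k$ lies in $(v_{j+1},z]$, so
$\ivv(z)=\ivv(v_{j+1})$.  If $j<n$, then by symmetry agents $i$ and
$j+1$ each belong to $W$ with probability $\xi(z)$ when $i$ bids $z$,
and \eqref{e:pair} gives
\[
2\xi(z)\le x_i+x_{j+1}.
\]
If $j=n$ the same bound holds, because $\ivv(z)=\ivv(0)<0$ and so
$\xi(z)=0$.  As $\alpha\le\xi$, the payment \eqref{e:mye} is at least
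\[
\frac12\sum_{j=i}^n\Delta v_j\,(x_i-x_{j+1})
=\frac12\sum_{j=i}^n\Delta v_j\sum_{\ell=i}^j\Delta x_\ell
=\frac12\sum_{\ell=i}^nv_\ell\,\Delta x_\ell
=\frac12\EF^{\xs}_i.\qedhere
\]
\end{proof}

\begin{thebibliography}{10}

\bibitem[Bulow and Roberts(1989)]{BR}
Bulow, J. and Roberts, J. (1989).
The simple economics of optimal auctions.
\emph{Journal of Political Economy}, 97(5):1060--1090.

\bibitem[Chen et~al.(2015)]{CGL}
Chen, N., Gravin, N., and Lu, P. (2015).
Competitive analysis via benchmark decomposition.
In \emph{Proc.\ ACM EC}. arXiv:1411.2079.

\bibitem[Devanur et~al.(2013)]{DHH}
Devanur, N.~R., Ha, B.~Q., and Hartline, J.~D. (2013).
Prior-free auctions for budgeted agents.
In \emph{Proc.\ ACM EC}. arXiv:1212.5766.

\bibitem[Devanur et~al.(2012)]{DHY}
Devanur, N.~R., Hartline, J.~D., and Yan, Q. (2012).
Envy freedom and prior-free mechanism design. arXiv:1212.3741.
Journal version: \emph{Journal of Economic Theory}, 156:103--143, 2015.

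\bibitem[Feige et~al.(2005)]{FFHK}
Feige, U., Flaxman, A., Hartline, J.~D., and Kleinberg, R. (2005).
On the competitive ratio of the random sampling auction.
In \emph{Proc.\ WINE}.

\bibitem[Goldberg et~al.(2001)]{GHW}
Goldberg, A.~V., Hartline, J.~D., and Wright, A. (2001).
Competitive auctions and digital goods.
In \emph{Proc.\ ACM-SIAM SODA}.

\bibitem[Ha and Hartline(2012a)]{HHa}
Ha, B.~Q. and Hartline, J.~D. (2012a).
Mechanism design via consensus estimates, cross checking, and profit
extraction. In \emph{Proc.\ ACM-SIAM SODA}. arXiv:1108.4744.

\bibitem[Ha and Hartline(2012b)]{HHb}
Ha, B.~Q. and Hartline, J.~D. (2012b).
The biased sampling profit extraction auction. arXiv:1206.4955.

\bibitem[Hartline and Yan(2011)]{HY}
Hartline, J.~D. and Yan, Q. (2011).
Envy, truth, and profit. In \emph{Proc.\ ACM EC}.

\bibitem[Myerson(1981)]{Mye}
Myerson, R.~B. (1981).
Optimal auction design.
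\emph{Mathematics of Operations Research}, 6(1):58--73.

\end{thebibliography}

\end{document}
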